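# The length of splitting processes in accessible quasi-transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann and Miraftab stated that a locally finite quasi-transitive graph is accessible if and only if its processes of splittings have bounded length. We show that this fails, even for a tree, and we determine exactly when the lengths are bounded. In that case we give an optimal explicit bound. For every accessible graph we prove that all processes terminate, even if the acting group may be enlarged at each step, and we give the optimal ordinal bound. We also show that one orbit of separations generates the separation semiring of an accessible graph with more than two ends, unless the automorphism group fixes an end.

## 1. Introduction

### Definitions

A *pair* $(G,\Gamma)$ is a connected locally finite graph $G$ with an action of a group $\Gamma$ that has finitely many vertex orbits. The action need not be faithful.

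An *invariant decomposition* of the pair is a tree-decomposition $(T,(V_t))$ of $G$, with an action of $\Gamma$ on $T$, such that:

- $\gamma V_t=V_{\gamma t}$ for all $\gamma$ and $t$;
- the parts are non-empty and connected, and the adhesion sets are finite;
- each vertex lies in finitely many parts.

It is a *splitting* if $\Gamma$ has one orbit on $E(T)$ and the decomposition distinguishes two ends. Its *factors* are the pairs $(G[V_t],\Gamma_t)$, one for each of the one or two orbits of nodes. This is the tree-decomposition form of the tree amalgamations used in [HLMR, HM]. A pair has a splitting if and only if it has more than one end [HLMR].

A *process* starts with the list consisting of $(G,\Gamma)$. Each step replaces one member of the list by the factors of one of its splittings. The process is *complete* if all final members have at most one end. Put

$$N=\text{the least length of a complete process},\qquad \kappa=\text{the supremum of the lengths of all processes}.$$

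The graph is *accessible* if $N<\infty$. By [HLMR, Theorems 6.3 and 6.4], this holds if and only if any two ends can be separated by a bounded number of edges, which is the definition of Thomassen and Woess [TW]. In particular, accessibility does not depend on $\Gamma$.

### Previous results

Hamann, Lehner, Miraftab and Rühmann conjectured that every process of an accessible graph is finite [HLMR, Conjecture 6.5]. The main theorem of Hamann and Miraftab [HM, Theorem 1.2] states that the following are equivalent for $\Gamma=\operatorname{Aut}(G)$:

1. $G$ is accessible.
2. The semiring $\mathcal S(G)$ of finite-order separations is generated by finitely many orbits.
3. Every process is finite.
4. $\kappa<\infty$.

No explicit value of $\kappa$ is stated there, and (3) is deduced from (4). I know of no later correction or strengthening of this theorem. The recent paper [R] extends accessibility in a different direction, relative to peripheral systems.

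For finitely generated groups there are classical bounds on the size of *reduced* graphs of groups [L, DD, BF]. Weidmann [W] also treats weakly reduced ones, given a bound on the order of the edge groups. For certain unimodular locally compact groups, see [CMW]. These results do not cover general processes, which need not produce reduced graphs of groups and may involve non-unimodular groups.

### New results

The implication (1)⇒(4) is false.

**Theorem A.** *There is a quasi-transitive tree $G$ of maximum degree $4$ such that $(G,\operatorname{Aut}G)$ has $\kappa=\infty$. There is also a Cayley graph $G$ such that $(G,\operatorname{Aut}G)$ has $N=1$ and $\kappa=\infty$.*

The conjecture therefore needs a new proof, and we prove a stronger statement. In an *extended process*, before splitting a member $(X,\Lambda)$ one may replace $\Lambda$ by any subgroup of $\operatorname{Aut}(X)$ containing its image. For example, one may always use the full automorphism group of the factor. Let $\kappa^*\ge\kappa$ be the supremum of the lengths of extended processes.

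When all processes of a given kind are finite, define the *rank* of a list as the least ordinal exceeding the ranks of all lists reachable from it in one step. A finite rank is just the maximal length of a process.

**Theorem B.** *Let $(G,\Gamma)$ be accessible with more than one end. Then every extended process is finite, and the rank of $(G,\Gamma)$ for extended processes is at most $\omega\cdot 2N$. For every $N\ge1$ this value is attained, already by ordinary processes, for a Cayley graph with $\Gamma=\operatorname{Aut}(G)$.*

Call a subgroup of $\Gamma$ *small* if it is commensurable with a vertex stabiliser. For a free action this means finite. We say that $\Gamma$ *splits over* a small subgroup $C$ if it is an HNN extension over $C$, or an amalgam $A*_CB$ with $A\ne C\ne B$. Writing $<$ for proper inclusion, put

$$h=\sup\{n:\ \text{there are small subgroups } C_0<C_1<\dots<C_n \text{ such that }\Gamma\text{ splits over }C_0\}.$$

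**Theorem C.** *Let $(G,\Gamma)$ be accessible with more than one end. If $\Gamma$ fixes an end, then $\kappa=1$. Otherwise*

$$\max\{N,h\}\ \le\ \kappa\ \le\ \kappa^*\ \le\ \bigl(2\max\{h,1\}+1\bigr)N .$$

*For all integers $N,h\ge1$ there is a Cayley graph with $\Gamma=\operatorname{Aut}(G)$ and $\kappa=(2h+1)N$.*

Inaccessible graphs have $\kappa=\infty$. Hence, for any pair with more than one end, **$\kappa$ is finite if and only if $G$ is accessible and either $\Gamma$ fixes an end or $h<\infty$.**

Finally, we reduce the number of generating orbits in (2) to one.

**Theorem D.** *Let $G$ be connected, locally finite and quasi-transitive, with more than two ends. Then $\mathcal S(G)$ is generated by the $\operatorname{Aut}(G)$-orbit of a single separation if and only if $G$ is accessible and $\operatorname{Aut}(G)$ fixes no end.*

We use Bass–Serre theory [S] freely. The move in Section 3 is a familiar fold (compare [BF]). The invariants $b,p,q$ of Section 4 come from the theory of deformation spaces [GL]. The only result we use from [HM] is (1)⇔(2), in Theorem D. Its proof there is independent of (3) and (4).

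## 2. Splittings and actions on trees

Fix a pair $(G,\Gamma)$. All its vertex stabilisers are commensurable, so the class of small subgroups is closed under conjugation and finite intersections.

Call $H\le\Gamma$ *geometric* if there is a pair $(X,H)$ whose vertex stabilisers are small subgroups of $\Gamma$. We call $X$ a *model* of $H$. By the Švarc–Milnor argument (compare [KM]), any two models are quasi-isometric by a map commuting with $H$ up to bounded error. Their ends therefore correspond $H$-equivariantly, and we may speak of the ends of $H$. The models are finite exactly when $H$ is small.

An *$H$-tree* is a tree on which $H$ acts without inversions, with finitely many edge orbits and small edge stabilisers. A small subgroup of $H$ has finite orbits on such a tree, so it fixes a node. An $H$-tree is bounded if and only if $H$ fixes a node.

An $H$-tree is *elementary* if it has one edge orbit and no fixed node. These are the Bass–Serre trees of the non-trivial amalgams $H=H_1*_CH_2$ and the HNN extensions $H=H_1*_C$ with $C$ small. In both cases we say that $H$ *splits over $C$ into the $H_i$*.

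**Lemma 1.** *Let $X$ be a model of $H$.*

*(a) In an invariant decomposition $(T,(V_t))$ of $(X,H)$, there are finitely many edge orbits, the edge stabilisers are small, and $X[V_t]$ is a model of $H_t$.*

*(b) An invariant decomposition with one edge orbit is a splitting if and only if $T$ is unbounded.*

*(c) Every $H$-tree is the tree of an invariant decomposition of $(X,H)$.*

*Proof.* (a) Let $V_e$ be the adhesion set of an edge $e$. It is non-empty because $X$ is connected. Each vertex $x$ lies in finitely many sets $V_t$ and $V_e$. So the incidences $(x,t)$ and $(x,e)$ form finitely many orbits, and their stabilisers have finite index in $H_x$. This proves the first and last claims. Since $V_e$ is finite, $H_x\cap H_e$ also has finite index in $H_e$ for $x\in V_e$. Thus $H_e$ is small.

(b) If $T$ has a leaf $t$, then $T$ is a star. The group $H_t$ fixes an edge, so it is small and $V_t$ is finite. Hence no edge distinguishes ends. If $T$ has no leaf, it is unbounded and both components of $T-e$ are infinite. Both sides of the corresponding separation are then infinite, so each contains an end.

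(c) Choose a finite subgraph $Q$ of $X$ with $HQ=X$, and a finite set $F$ of nodes with $HF=V(T)$. Let $T_x$ be the subtree spanned by all $gF$ with $x\in gQ$. These elements $g$ form finitely many cosets $H_xg$, so $T_x$ is finite.

The sets $U_t=\{x:t\in T_x\}$ form an equivariant tree-decomposition with non-empty parts. By the orbit count in (a), the small group $H_e$ has finitely many orbits on the adhesion set of $e$. So the adhesion sets are finite, and their diameters in $X$ have a common bound $r$.

Let $V_t$ be the $r$-neighbourhood of $U_t$. The nodes $t$ with $x\in V_t$ form the finite subtree $\bigcup_{d(x,y)\le r}T_y$. Thus $(T,(V_t))$ is a tree-decomposition, and its adhesion sets are finite for the same reason as before. A path that leaves $U_t$ and returns does so through a single adhesion set. This excursion can be replaced by a geodesic inside $V_t$. Hence $V_t$ is connected. ∎

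Thus every sequence of group splittings is realised by a process on any model. Conversely, a splitting of a model gives an elementary tree, after subdividing the edges if they are inverted. The subdividing nodes have small stabilisers.

Our counterexamples use only amalgams $H_1*_CH_2$. These give tree amalgamations of Type 1 in the precise sense of [HM], as follows. Let $S$ be the adhesion set of the edge with stabiliser $C$ between the nodes of $H_1$ and $H_2$. Let $a$ and $b$ run through coset representatives of $C$ in $H_1$ and $H_2$. Take the adhesion sets $aS,bS$ and the bonding maps $ba^{-1}\colon aS\to bS$. These maps are consistent, since $ba^{-1}=(bb'^{-1})(b'a^{-1})$. They respect $\gamma\in H_1$: if $\gamma a=a'c$ with $c\in C$, then

$$ba^{-1}=(bc^{-1}b^{-1})(ba'^{-1})\gamma ,$$

and $bc^{-1}b^{-1}$ stabilises $bS$. The same holds with $H_1$ and $H_2$ exchanged.

**Lemma 2.** *Let $T$ be an elementary $\Gamma$-tree. Then $\Gamma$ fixes an end of $T$ if and only if it fixes an end of $G$. In that case all node stabilisers are small.*

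*Proof.* If $\Gamma$ fixes an end of $T$, each $\Gamma_t$ fixes the edge at $t$ pointing to that end, so it is small. Then $T$ is locally finite and is a model of $\Gamma$. Hence $\Gamma$ fixes an end of $G$.

Conversely, take a decomposition of $G$ over $T$ and orient each edge towards the side containing the fixed end of $G$. The orientation is invariant, and each node has at most one outgoing edge. A sink would be unique and therefore fixed, so there is none. The edges thus point to a single end of $T$, which is fixed. ∎

In particular, if $G$ has more than one end and $\Gamma$ fixes one of them, then all factors of every splitting are finite. So $\kappa=1$, which is the first assertion of Theorem C.

## 3. Long processes

Let $C_0<\dots<C_n$ be small, and suppose that a geometric group has the form $A*_{C_0}C_n$ with $A\ne C_0$. It admits the $n$ consecutive splittings

$$A*_{C_0}C_j=\bigl(A*_{C_0}C_{j-1}\bigr)*_{C_{j-1}}C_j,\qquad j=n,\dots,1. \tag{3.1}$$

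Each is non-trivial, because $A\neq C_0$ and $C_j\ne C_{j-1}$. Moreover, if $\Gamma=A*_{C_0}B$ and $C_n\le B$, then

$$\Gamma=\bigl(A*_{C_0}C_n\bigr)*_{C_n}B. \tag{3.2}$$

This is a splitting unless $C_n=B$. In either case $\kappa\ge n$.

**Proof of Theorem A.** Orient some edges of the $4$-regular tree so that every vertex $x$ has one outgoing edge $xx^+$, two incoming edges and one unoriented edge. Replace each oriented edge $xx^+$ by a path $x\,u\,v\,x^+$, and attach a leaf to $v$. Call the resulting undirected tree $G$.

The vertex degrees determine the orientation. So $\Gamma=\operatorname{Aut}(G)$ is the automorphism group of the partially oriented tree. It is transitive on the original vertices. Being a tree, $G$ is accessible.

Form a tree $T$ whose nodes are the unoriented edges and the components of the oriented forest. Each original vertex gives an edge of $T$, joining its unoriented edge to its component. This is an elementary $\Gamma$-tree. Thus $\Gamma=A*_{\Gamma_x}B$, where $B$ is the stabiliser of the oriented component containing $x$. The group $B$ contains the infinite chain

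$$\Gamma_x<\Gamma_{x^+}<\Gamma_{x^{++}}<\cdots .$$

The inclusions are strict because an automorphism fixing a vertex can exchange its two in-neighbours. By (3.2) and (3.1), $\kappa=\infty$.

For the second example let $L=(\mathbb Z/2)\wr\mathbb Z$ and $\Gamma=(\mathbb Z/2)*L$. We use the following theorem of Leemann and de la Salle [LS, Theorem 1.1]: every finitely generated group that is not virtually abelian is the full automorphism group of one of its locally finite Cayley graphs. Take such a graph for $\Gamma$. Since $L$ is one-ended, $N=1$. Since $L$ contains $(\mathbb Z/2)^n$ for every $n$, (3.2) and (3.1) give $\kappa=\infty$. ∎

**Remark.** The proof of [HM, Theorem 4.11] asserts that the sum $\sum_v(d(v)-1)$, taken over the node orbits, increases when an orbit of compressible edges is contracted. For the processes above, the quotient graph is a path with $n+1$ edges, of which $n$ are compressible. The sum decreases at each contraction. This is the step that fails.

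**Proposition 3.** *If $G$ has more than one end and $\Gamma$ fixes no end, then $\kappa\ge h$.*

*Proof.* Let $C_0<\dots<C_n$ be small, where $C_0$ is the stabiliser of an edge $e$ of an elementary tree $T$. We show that $\kappa\ge n$.

*Special case: $C_n$ fixes an endpoint of $e$.* Amalgams were treated above. Otherwise

$$\Gamma=\langle A,t\mid tct^{-1}=\theta(c),\ c\in C_0\rangle,\qquad C_n\le A.$$

Here $\theta(C_0)\ne A$, since otherwise $\Gamma$ would fix an end of $T$, contrary to Lemma 2. Form $H=A*_{\theta(C_0)}C_n'$, where $C_n'$ is a copy of $C_n$ attached by $\theta$. Then $\Gamma$ is the HNN extension of $H$ in which $t$ conjugates $C_n$ to $C_n'$. Perform this splitting and apply (3.1) to $H$.

*General case.* The group $C_n$ fixes some node $w$, and $C_0$ fixes the path that starts with $e$ and ends at $w$. If all edges of this path have stabiliser $C_0$, apply the special case to its last edge.

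Otherwise there are edges $f$ and $gf$ with a common node $v$ such that $\Gamma_f=C_0<\Gamma_{gf}$. The small groups $D_j=g^jC_0g^{-j}$, for $j\ge0$, then form an infinite strictly increasing chain. If $gv=v$, they all fix $v$, and the special case applies to this chain.

If $gv\ne v$, then $gf$ joins $v$ to $gv$. So $\Gamma$ is an HNN extension of $A=\Gamma_v$, with stable letter $g$ conjugating $D_0$ to $D_1$. As before, $D_1\ne A$. Since $D_0\le D_1$, the presentation can be rewritten as the non-trivial amalgam

$$\Gamma=A*_{D_1}\langle D_1,g\rangle .$$

Its second factor contains $D_1<D_2<\cdots$, so the special case applies to this amalgam. ∎

Since $\kappa\ge N$ by definition, this proves the lower bound in Theorem C.

## 4. Invariants of the factors

In Sections 4–6, the pair $(G,\Gamma)$ is accessible and has more than one end.

We use the standard *blow-up* construction. Given an $H$-tree $S$, a node $v$ and an $H_v$-tree $T_v$, replace the nodes in the orbit of $v$ equivariantly by copies of $T_v$. Attach each old edge at a node fixed by its small stabiliser. The result is an $H$-tree. Its quotient graph is obtained by substituting $H_v\backslash T_v$ for a vertex of $H\backslash S$.

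A *piece* is a node stabiliser of a $\Gamma$-tree. The group $\Gamma$ is a piece, and pieces are geometric by Lemma 1. By blowing up, node stabilisers of $H$-trees are pieces whenever $H$ is a piece. Moreover,

$$\text{if a piece splits over } C,\text{ then }\Gamma\text{ splits over }C. \tag{4.1}$$

Indeed, blow up by the elementary tree of the piece and collapse all old edges. The result is unbounded and has one edge orbit, with stabiliser $C$.

An *atom* is a geometric subgroup with at most one end. It is thus small or one-ended. An $H$-tree is *terminal* if all its node stabilisers are atoms. Successive blow-ups along a shortest complete process give a terminal $\Gamma$-tree with $N$ edge orbits.

**Lemma 4.** *(a) An atom contained in $H$ fixes a node of every $H$-tree. (b) Every piece has a terminal tree.*

*Proof.* Let $T$ be an $H$-tree, and let $K\le H$ be geometric with model $Y$. Small groups fix nodes, so there is a $K$-equivariant map $V(Y)\to V(T)$. Joining the images of adjacent vertices gives a $K$-invariant subtree with finitely many edge orbits. Its edge stabilisers in $K$ are small, since $K$ contains a small subgroup. So $T$ contains a $K$-tree.

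(a) Let $K$ be an atom, and choose such a subtree with the fewest edge orbits. If it has an edge, collapse all edge orbits but one. The result is elementary, since the preimage of a fixed node would have fewer edge orbits. By Lemma 1, $K$ has more than one end, a contradiction.

(b) Let $H=\Gamma_v$ for a node $v$ of a $\Gamma$-tree $S$. Take an $H$-tree inside a terminal $\Gamma$-tree. Its node stabilisers have the form $H\cap\Gamma_t$, where $\Gamma_t$ is an atom. By (a), $\Gamma_t$ fixes a node $u$ of $S$. If $u=v$, then $H\cap\Gamma_t=\Gamma_t$. Otherwise $H\cap\Gamma_t$ fixes an edge of $S$ and contains a small group, so it is small. ∎

For a piece $H$, let $\mathcal M(H)$ be a list of representatives of the $H$-conjugacy classes of maximal atoms of $H$. Let $p(H)$ count its one-ended entries and $q(H)$ its small entries.

Let $T$ be a terminal $H$-tree, and let $b(H)$ be the first Betti number of $H\backslash T$. By Lemma 4(a), the atoms of $H$ and the node stabilisers of $T$ generate the same normal subgroup. The quotient by it is free of rank $b(H)$ [S, I.5.4]. So $b(H)$ does not depend on $T$.

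Every maximal atom is a node stabiliser of $T$. Hence $p(H)+q(H)$ is at most the number of node orbits. In particular,

$$b(\Gamma)+p(\Gamma)+q(\Gamma)-1\le N. \tag{4.2}$$

**Lemma 5.** *Let a piece $H$ split over $C$ into the groups $H_i=H_{v_i}$, with elementary tree $S$.*

*(a) $\sum_i(b(H_i)-1)=b(H)-2$.*

*(b) After deleting at most one entry, the concatenation of the lists $\mathcal M(H_i)$ consists of pairwise non-conjugate maximal atoms of $H$. An entry deleted from $\mathcal M(H_i)$ is the stabiliser of an edge at $v_i$.*

*Proof.* (a) Blow up $S$ by terminal trees of the $H_i$. This gives $b(H)=b(H_1)+b(H_2)$ for an amalgam, and $b(H)=b(H_1)+1$ for an HNN extension.

(b) The entries correspond to the $H$-orbits of couples $(v,K)$, where $v$ is a node of $S$ and $K$ is a maximal atom of $H_v$. Call $(v,K)$ *exceptional* if $K=H_e$ for an edge $e$ at $v$.

Suppose that $(v,K)$ is not exceptional. Edge stabilisers are atoms, so by maximality $K$ fixes no edge at $v$. Thus $v$ is its only fixed node. By Lemma 4(a), any atom of $H$ containing $K$ also fixes $v$, and so equals $K$. Hence $K$ is a maximal atom of $H$. Since $K$ determines $v$, different non-exceptional orbits give non-conjugate atoms.

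There are two orbits of incidences $(v,e)$, so there are at most two exceptional orbits. If there is just one, delete it.

If there are two, every edge stabiliser is a maximal atom in the stabilisers of both its endpoints. Let $K'\supseteq H_e$ be an atom of $H$, fixing a node $w$. Then $H_e$ fixes the path from $e$ to $w$. Applying maximality successively along this path shows that all its edges have stabiliser $H_e$, and finally that $K'=H_e$. So $H_e$ is a maximal atom of $H$. It fixes an edge, so it is not conjugate to a non-exceptional entry. Keep one exceptional entry and delete the other. ∎

## 5. Termination

Write $\oplus$ for the natural sum of ordinals below $\omega^2$:

$$(\omega a+m)\oplus(\omega a'+m')=\omega(a+a')+(m+m').$$

It is strictly increasing in each argument. A *potential* is a conjugation-invariant function $P$ from pieces to ordinals below $\omega^2$ that vanishes on atoms and satisfies

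$$\bigoplus_iP(H_i)<P(H)\quad\text{whenever } H \text{ splits into the } H_i .$$

**Lemma 6.** *If $P$ is a potential, then every extended process is finite, and the rank of $(G,\Gamma)$ for extended processes is at most $P(\Gamma)$.*

*Proof.* We first claim that, for every piece $H$ and every $H$-tree $T$,

$$\bigoplus_{t\in H\backslash V(T)}P(H_t)\le P(H),\quad\text{with strict inequality if } H \text{ fixes no node}. \tag{5.1}$$

Use induction on the number of edge orbits, the case of no edges being trivial. Collapse all edge orbits but one to obtain $S$. The preimage $T_v$ of a node $v$ of $S$ is an $H_v$-tree with fewer edge orbits.

If $S$ is elementary, induction bounds the left side of (5.1) by $\bigoplus_{v\in H\backslash V(S)}P(H_v)<P(H)$. Otherwise $S$ is a star whose centre $v$ has $H_v=H$. The leaves have small stabilisers and contribute $0$. The claim then follows by induction applied to $T_v$.

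Now consider an extended process. To each member $(X,\Lambda)$ we attach a piece $H$ and a homomorphism $H\to\Lambda$ that makes $X$ a model of $H$. Initially $H=\Gamma$. Enlarging $\Lambda$ does not change $H$.

A splitting $(T,(V_t))$ of $(X,\Lambda)$ is an invariant decomposition of $(X,H)$. Attach $H_t$ to the factor at $t$, using Lemma 1(a). After subdivision if necessary, $T$ is an unbounded $H$-tree, so $H$ fixes no node. The chosen factors lie in different $H$-orbits. By (5.1), the natural sum of the potentials of the attached pieces decreases strictly at every step. ∎

We now construct a potential. Put

$$\rho(H)=2b(H)+2p(H)+q(H)-2.$$

By Lemma 5, every splitting satisfies

$$\sum_i\rho(H_i)\le\rho(H)-1. \tag{5.2}$$

Small pieces have $\rho=-1$, and one-ended pieces have $\rho=0$.

A piece $H$ with more than one end has $\rho(H)\ge0$. This is clear if $b(H)\ge1$. If $b(H)=0$, take a terminal tree with the fewest edge orbits. Its quotient is a finite tree with at least two leaves. A node $t$ above a leaf has degree at least two, since otherwise its orbit could be deleted. The group $H_t$ is transitive on the edges at $t$, so it fixes only $t$ and is a maximal atom. Different leaves give non-conjugate atoms. Hence $p(H)+q(H)\ge2$, and $\rho(H)\ge0$.

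Steps of the form (3.1) need not decrease $\rho$, so we need a second quantity. Let $H$ be a piece with more than one end, and let $K\le H$ be small. Define

$$\tau_H(K)=\max\{[K:D]\ :\ H=A*_DK\text{ for some subgroup }A\text{ and some small }D\}.$$

The trivial decomposition $A=H$, $D=K$ is allowed, so $\tau_H(K)\ge1$.

The maximum exists. Fix $g\in H\setminus K$. In the Bass–Serre tree of any such decomposition, $K\cap gKg^{-1}$ fixes the node of $K$ and another node. It therefore lies in a $K$-conjugate of $D$. Hence

$$[K:D]\le[K:K\cap gKg^{-1}]<\infty .$$

Set $\Phi(H)=0$ for atoms. For all other pieces set

$$\Phi(H)=\max\Bigl\{1,\ \ \omega\cdot\rho(H)+\sum_{K\in\mathcal M(H),\ K\text{ small}}\tau_H(K)\Bigr\}.$$

**Proposition 7.** *$\Phi$ is a potential.*

*Proof.* Let $H$ split into the $H_i$. If they are all atoms, use $\Phi(H)\ge1$. If none is small, (5.2) gives $\bigoplus_i\Phi(H_i)<\omega\cdot\rho(H)$.

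It remains to treat $H=H_1*_CK$, where $K$ is small and $H_1$ has more than one end. By (5.2), $\rho(H_1)\le\rho(H)$, and we are done unless equality holds.

Equality forces an entry to be deleted in Lemma 5(b), and the remaining entries to represent all classes of maximal atoms of $H$. The deleted entry is not $K$, because $C\ne K$. So $C$ is a maximal atom of $H_1$, and we may obtain $\mathcal M(H)$ from $\mathcal M(H_1)$ by replacing $C$ with $K$. We compare the corresponding values of $\tau$.

If $H_1=A*_DC$, then $H=A*_DK$. Therefore

$$\tau_H(K)\ge[K:C]\,\tau_{H_1}(C)>\tau_{H_1}(C).$$

Let $M$ be any other small entry of $\mathcal M(H_1)$, and suppose that $H_1=A*_DM$. The small group $C$ has a conjugate $aCa^{-1}$, with $a\in H_1$, that lies in $A$ or in $M$. It cannot lie in $M$, since $C$ is a maximal atom not conjugate to $M$. Thus

$$H=H_1*_{aCa^{-1}}aKa^{-1}=\bigl(A*_{aCa^{-1}}aKa^{-1}\bigr)*_DM .$$

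Hence $\tau_H(M)\ge\tau_{H_1}(M)$. Summing gives $\Phi(H_1)<\Phi(H)$. ∎

By (4.2), $\rho(\Gamma)+q(\Gamma)\le2N$. If $q(\Gamma)>0$, then $\rho(\Gamma)<2N$. If $q(\Gamma)=0$, the sum in $\Phi(\Gamma)$ is empty. In both cases $\Phi(\Gamma)\le\omega\cdot2N$. Lemma 6 now proves termination and the upper bound in Theorem B.

## 6. The finite bound

Assume that $h<\infty$, and put $k=\max\{h,1\}$. For a small group $K$, let $\lambda(K)$ be the largest $n$ for which there is a chain $C_0<\dots<C_n=K$ such that $\Gamma$ splits over $C_0$. Put $\lambda(K)=0$ if there is no such chain. Then $0\le\lambda(K)\le k$. By (4.1), if a piece splits over $C$ and $C<K$, then $\lambda(C)<\lambda(K)$.

For a piece $H$ define

$$\Psi_0(H)=(2k+1)\bigl(b(H)+p(H)-1\bigr)+\sum_{K\in\mathcal M(H),\ K\text{ small}}\bigl(k+\lambda(K)\bigr).$$

This equals $0$ if $H$ is one-ended, and $\lambda(H)-k-1$ if $H$ is small. By Lemma 5, a splitting over $C$ satisfies

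$$\sum_i\Psi_0(H_i)\le\Psi_0(H)-k-1+\lambda(C). \tag{6.1}$$

Let $\Psi(H)=0$ for small $H$, and $\Psi(H)=\Psi_0(H)$ otherwise.

**Proposition 8.** *$\Psi$ is a potential with values in the non-negative integers.*

*Proof.* We check that $\sum_i\Psi(H_i)\le\Psi(H)-1$ for every splitting over $C$. There are four cases.

- *No $H_i$ is small.* Use (6.1) and $\lambda(C)\le k$.
- *$H=H_1*_CK$, and only $K$ is small.* Then (6.1) gives $\Psi(H_1)\le\Psi(H)+\lambda(C)-\lambda(K)\le\Psi(H)-1$.
- *$H=K_1*_CK_2$, and both factors are small.* The Bass–Serre tree is terminal, $b(H)=p(H)=0$, and $\mathcal M(H)=(K_1,K_2)$. So $\Psi(H)=\lambda(K_1)+\lambda(K_2)-1\ge1$.
- *$H$ is an HNN extension of a small group.* Then $b(H)=1$, and all atoms of $H$ are small. Since $h<\infty$, the group $C$ lies in a maximal small subgroup of $H$. So $q(H)\ge1$ and $\Psi(H)\ge k\ge1$.

Every piece that is not an atom splits. Induction on $\Phi(H)$ therefore gives $\Psi(H)\ge0$. ∎

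Lemma 6 and (4.2) now yield

$$\kappa^*\le\Psi(\Gamma)\le(2k+1)\bigl(b(\Gamma)+p(\Gamma)+q(\Gamma)-1\bigr)\le(2k+1)N .$$

This is the upper bound in Theorem C.

## 7. The bounds are attained

Let $B$ be a finitely generated one-ended group, and let $\Gamma_m$ be the free product of $m+1$ copies of $B$. For $m\ge1$, use [LS] to choose a Cayley graph whose automorphism group is $\Gamma_m$. The free product decomposition gives a complete process of length $m$. Also $p(\Gamma_m)=m+1$, so $N=m$ by (4.2).

Write $\Gamma_m=\Gamma_{m-1}*B$. For non-trivial finite subgroups $K\le\Gamma_{m-1}$ and $K'\le B$, there are splittings

$$\Gamma_m=\Gamma_{m-1}*_K(K*B),\qquad K*B=(K*K')*_{K'}B. \tag{7.1}$$

**Theorem C.** Take $B=\mathbb Z^2\times\mathbb Z/2^n$ with $n\ge1$. Every finite subgroup of $\Gamma_m$ is conjugate into a copy of $\mathbb Z/2^n$, and $\Gamma_m$ splits over the trivial group. So $h=n$.

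Perform the two steps (7.1) with $|K|=|K'|=2^n$. By (3.1), a further $2(n-1)$ steps reduce $K*K'$ to $(\mathbb Z/2)*(\mathbb Z/2)$, which splits once more. After these $2n+1$ steps, $\Gamma_{m-1}$ is still on the list. By induction there is a process of length $(2n+1)m$. Thus $\kappa=(2h+1)N$.

The lower bound $h$ is also attained. For $\Gamma=(\mathbb Z/2)*(\mathbb Z/2^n)$ we have $h=n$ and $\Psi(\Gamma)=n$, so $\kappa=n$.

**Theorem B.** Take $B=(\mathbb Z/2)\wr\mathbb Z$. We show by induction on $m$ that every model of $\Gamma_m$ has rank at least $\omega\cdot2m$ for ordinary processes. The case $m=0$ is trivial. Put $\alpha=\omega\cdot2(m-1)$, and omit atoms from the lists.

If $|K'|=2^n$, then (3.1) shows that the list $(\Gamma_{m-1},\,(\mathbb Z/2)*K')$ has rank at least $\alpha+(n-1)$. Here $n$ is arbitrary. By the second splitting in (7.1), the list $(\Gamma_{m-1},\,(\mathbb Z/2)*B)$ therefore has rank at least $\alpha+\omega$.

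If $|K|=2^n$, then (3.1) shows that the list $(\Gamma_{m-1},\,K*B)$ has rank at least $\alpha+\omega+(n-1)$. By the first splitting in (7.1), $\Gamma_m$ has rank at least $\alpha+\omega\cdot2=\omega\cdot2m$.

This completes the proofs of Theorems B and C. ∎

## 8. Proof of Theorem D

Let $\Gamma=\operatorname{Aut}(G)$. Identify a separation $(A,B)$ with the function equal to $1$ on $A\setminus B$, to $0$ on $A\cap B$, and to $-1$ on $B\setminus A$. Then $\mathcal S(G)$ consists of the functions $V(G)\to\{-1,0,1\}$ that have finitely many zeros and no edge joining the values $1$ and $-1$. The semiring operations $(A\cap C,B\cup D)$ and $(A\cup C,B\cap D)$ become pointwise minimum and maximum.

Suppose that one orbit generates $\mathcal S(G)$. Then $G$ is accessible by the equivalence (1)⇔(2) of [HM]. Every element of $\mathcal S(G)$ has a limiting value $\pm1$ at each end. If $\Gamma$ fixed an end, all non-constant functions generated by one orbit would have the same value there. This is impossible, because $\mathcal S(G)$ is closed under negation.

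Conversely, suppose that $G$ is accessible and that $\Gamma$ fixes no end. By [HM], the orbits of finitely many functions $f_1,\dots,f_m$ generate $\mathcal S(G)$.

Take an elementary $\Gamma$-tree $T$ and a splitting of $G$ over it. By Lemma 2, $\Gamma$ fixes no end of $T$. Also $T$ is not a line, since it would then be a two-ended model of $\Gamma$. The action on $T$ is minimal, so it is irreducible. Hence there are two hyperbolic elements with disjoint axes (see [CM, §2]).

Let $e$ be an edge on the path between these axes, and let $(A,B)$ be its separation. Each component of $T-e$ misses one of the axes. Powers of the corresponding element move that component to positions pairwise arbitrarily far apart. The subtrees $\{t:x\in V_t\}$ have bounded diameter, and adjacent vertices share a part. Hence each of $A$ and $B$ has infinitely many translates that are pairwise disjoint and non-adjacent.

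Choose $\alpha_1,\alpha_2,\alpha_3\in\Gamma$ so that the sets $\alpha_jA$ are pairwise disjoint. Choose $\beta_{ij}\in\Gamma$, for $1\le i\le m$ and $1\le j\le3$, so that the sets $\beta_{ij}B$ are pairwise disjoint and non-adjacent. Define

$$F(\beta_{ij}x)=f_i(\alpha_jx)\qquad(x\in B).$$

Put $F=0$ on the remaining vertices that have a neighbour in some $\beta_{ij}B$, and $F=1$ elsewhere. Only finitely many edges leave $B$, so $F\in\mathcal S(G)$.

The translate $F_{ij}=F\circ\beta_{ij}\circ\alpha_j^{-1}$ agrees with $f_i$ on $\alpha_jB$. Each vertex lies in at most one of the sets $\alpha_jA$, and hence in at least two of the sets $\alpha_jB$. So at every vertex at least two of $F_{i1},F_{i2},F_{i3}$ agree with $f_i$. Therefore $f_i$ is their median:

$$f_i=\max\bigl\{\min(F_{i1},F_{i2}),\ \min(F_{i1},F_{i3}),\ \min(F_{i2},F_{i3})\bigr\}.$$

The orbit of $F$ thus generates every $f_i$ and all their translates, and so it generates $\mathcal S(G)$. ∎

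## References

[BF] M. Bestvina and M. Feighn, *Bounding the complexity of simplicial group actions on trees*, Invent. Math. 103 (1991), 449–469.

[CM] M. Culler and J. W. Morgan, *Group actions on $\mathbb R$-trees*, Proc. London Math. Soc. (3) 55 (1987), 571–604.

[CMW] I. Castellano, B. Marchionna and T. Weigel, *Unimodular totally disconnected locally compact groups of rational discrete cohomological dimension one*, arXiv:2201.10847.

[DD] W. Dicks and M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.

[GL] V. Guirardel and G. Levitt, *Deformation spaces of trees*, Groups Geom. Dyn. 1 (2007), 135–181.

[HLMR] M. Hamann, F. Lehner, B. Miraftab and T. Rühmann, *A Stallings type theorem for quasi-transitive graphs*, J. Combin. Theory Ser. B 157 (2022), 40–69; arXiv:1812.06312. Numbering as quoted in [HM].

[HM] M. Hamann and B. Miraftab, *Two characterisations of accessible quasi-transitive graphs*, arXiv:2003.14203.

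[KM] B. Krön and R. G. Möller, *Analogues of Cayley graphs for topological groups*, Math. Z. 258 (2008), 637–675.

[L] P. A. Linnell, *On accessibility of groups*, J. Pure Appl. Algebra 30 (1983), 39–46.

[LS] P.-H. Leemann and M. de la Salle, *Cayley graphs with few automorphisms: the case of infinite groups*, Ann. H. Lebesgue 5 (2022), 73–92; arXiv:2010.06020.

[R] *Relative accessibility for graphs*, arXiv:2605.12629 (2026).

[S] J.-P. Serre, *Trees*, Springer, 1980.

[TW] C. Thomassen and W. Woess, *Vertex-transitive graphs and accessibility*, J. Combin. Theory Ser. B 58 (1993), 248–268.

[W] R. Weidmann, *On accessibility of finitely generated groups*, arXiv:math/0702185.
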